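\documentclass[12pt]{article}

\usepackage[hmargin=1.0in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\wkl}{{\sf WKL}_0}
\newcommand{\rca}{{\sf RCA}_0}
\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\clo}{\overline}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ww}{\mathbf w}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Turing Degrees of Automorphisms of\\ Algebraic Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

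\begin{abstract}
Dorais, Hirst, and Shafer showed that $\wkl$ is needed to extend field automorphisms to an algebraic closure. They asked for which computable binary trees there is a degree preserving bijection between the paths and the automorphisms of a field extension. In \S\ref{trees} we sharpen their reversals by coding an arbitrary tree, in any characteristic, with reductions in both directions. In \S\ref{degrees} we answer their question for algebraic closures: a tree represents some $\Aut(\clo F/F)$ if and only if it has a computable path and every degree computing three paths contains infinitely many paths. We classify the extension problems in the same way. In \S\ref{other} we show that for arbitrary algebraic extensions, representability is undecidable even for trees whose degrees are specified by a finite diagram.
\end{abstract}

Over the base system $\rca$ of reverse mathematics \cite{simpson}, Dorais, Hirst, and Shafer \cite[Theorems 9 and 10]{dhs} proved that $\wkl$ is equivalent to each of the following statements about fields $F$ of characteristic $0$. First, every $F$-automorphism of $F(\alpha)$ extends to $\clo F$. Second, unless $F$ is algebraically closed, $\clo F$ has a nonidentity $F$-automorphism. Their reversals produce fields whose automorphisms compute separating sets. With Remmel's theorem on graph colorings \cite{remmel} as a model, they asked for an exact form of these results \cite[Question 12]{dhs}. Which $\Pi^0_1$ classes are in degree preserving bijection with a group $\Aut(K/F)$, and how does the answer compare with the one for other structures?

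Metakides and Nerode \cite{mn} built an infinite computable Galois extension whose only computable automorphism is the identity, and La Roche \cite{laroche} developed the effective Krull correspondence. More recently, Harrison-Trainor, Melnikov, and Miller \cite{hmm} showed that all computable embeddings of $F$ into computable algebraically closed fields extend computably to $\clo F$ exactly when $F$ has a splitting algorithm. Degrees of automorphisms of general structures are studied in \cite{hamimo}, and effectively closed permutation groups in \cite{gmnt}. To our knowledge, the question has remained open.

We settle it in the setting of the two reversals. Call a class {\sl $n$-full} if every Turing degree that computes $n$ distinct members contains infinitely many members. Write $\Ext(\varphi)$ for the set of automorphisms of $\clo F$ extending $\varphi$. By Theorems \ref{aut} and \ref{ext}, the nonempty $\Pi^0_1$ classes that can be represented are exactly the following.
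\begin{center}\small
\begin{tabular}{l|l|l}
 & $F$ arbitrary & $F$ not formally real\\ \hline
$\Aut(\clo F/F)$ & $3$-full, with a computable member & $2$-full, with a computable member\\
$\Ext(\varphi)$ & $2$-full & $1$-full
\end{tabular}
\end{center}
Here $\varphi$ is a nonidentity $F$-automorphism of a finite extension of $F$. Subfields of $\clo\rat$ suffice throughout, and the last column is the same in every characteristic. For arbitrary algebraic extensions we give an obstruction instead of a criterion: Theorem \ref{patterns} and Corollary \ref{undec} show that any criterion must encode an undecidable problem about finite groups.

Statements marked $(\rca)$ are proved in that system. The others are theorems of ordinary computability theory.

\section{Classes and cocycles}\label{prelim}

A $\Pi^0_1$ class is the set $[T]$ of infinite paths through a computable tree $T\subseteq 2^{<\nat}$. As in \cite{dhs}, a computable extension of a computable field $F$ is a computable field $K$ with a computable embedding of $F$ into $K$. We identify $F$ with its image, which is computably enumerable (c.e.). Conversely, every c.e.\ subfield is such an image, and this is provable in $\rca$ \cite[Lemma 3]{dhs}. Algebraic closures are always computable extensions.

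\begin{defn}
Two sets of functions on $\nat$ are {\sl degree isomorphic}, written $P\cong R$, if some bijection between them preserves Turing degrees. Equivalently, they have the same number of members in each degree.
\end{defn}

Since each degree is countable, we have the following principle.
\begin{itemize}
\item[$(*)$] If $P\subseteq R$ and the degree of each member of $R\setminus P$ contains infinitely many members of $P$, then $P\cong R$.
\end{itemize}

A degree is {\sl PA} if it computes a member of every nonempty $\Pi^0_1$ class. The completions of Peano arithmetic form a $\Pi^0_1$ class whose members all have PA degree, and the only c.e.\ PA degree is $\mathbf 0'$ \cite{js2}. Our first lemma is a version of Simpson's embedding lemma \cite{simpsonext} that keeps count of members.

\begin{lemma}\label{embed}
For every computable tree $S\subseteq\nat^{<\nat}$ there is a $\Pi^0_1$ class $R$ that has infinitely many members in each PA degree, and exactly as many members as $[S]$ in each other degree.
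\end{lemma}

\begin{proof}
Let $Q=[U]$ be the $\Pi^0_1$ class of all $x\oplus y$ with $x$ a completion of Peano arithmetic. Its members have PA degree, and every PA degree contains infinitely many of them. Since $Q$ is not clopen, there are infinitely many minimal binary strings outside $U$. List them computably, without repetition, as $u_0,u_1,\dots$. They are nonempty and pairwise incomparable. Let $R$ consist of those $y\in2^\nat$ such that $\langle n_0,\dots,n_j\rangle\in S$ whenever the concatenation $u_{n_0}\cdots u_{n_j}$ is an initial segment of $y$. This is a $\Pi^0_1$ class containing $Q$.

A member of $R$ may be a finite concatenation of $u_n$'s followed by a member of $Q$, in which case it has PA degree. The remaining members are the sequences $u_{f(0)}u_{f(1)}\cdots$ with $f\in[S]$. Each of these determines $f$ and has the same degree as $f$.
\end{proof}

Throughout this section and the next, $k$ is $\rat$ or a rational function field $\ff_p(t)$, and $\clo k$ is a fixed computable algebraic closure. Polynomials over $k$ can be factored effectively. Thus finite Galois extensions of $k$, together with their groups, are given by finite data that can be recognized effectively. Finite Galois theory is available in $\rca$ by \cite[\S2]{fss}.

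Let $L\subseteq M$ be finite Galois extensions of $k$ and let $A=\Gal(L/k)$. The group $\Gal(M/k)$ acts on the group ring $\ff_2[A]$ by restriction and left multiplication. A {\sl cocycle} is a map $\partial:\Gal(M/k)\to\ff_2[A]$ with $\partial(gh)=\partial(g)+g\,\partial(h)$. An example is $g\mapsto g\res L+1$. Two cocycles that agree on a set agree on the subgroup it generates. Likewise, a cocycle that maps a set into a left ideal maps the generated subgroup into that ideal.

The next lemma is the classical realization of wreath products as Galois groups; compare \cite[Chapter 16]{fj}. We give a proof that is finitary enough for $\rca$.

\begin{lemma}\label{wreath}
$(\rca)$ Let $L\ne k$ be a finite Galois extension of $k$ with group $A$, and let $m\ge1$. There are a finite Galois extension $M\supseteq L$ of $k$ and cocycles $\partial_1,\dots,\partial_m$ such that
\[
g\mapsto(g\res L,\partial_1(g),\dots,\partial_m(g))
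\]
maps $\Gal(M/k)$ onto $A\times\ff_2[A]^m$. We may require $M$ to contain any given element of $\clo k$ that is separable over $k$.
\end{lemma}

\begin{proof}
Let $O$ be $\mathbb Z$ or $\ff_p[t]$, as appropriate. Write $L=k(\theta)$, where the monic minimal polynomial $f$ of $\theta$ lies in $O[X]$, and let $D\neq0$ be the discriminant of $f$. For nonzero $N\in O$, the quotient $f(f(0)NX)/f(0)$ is a nonconstant polynomial over $O$ congruent to $1$ modulo $N$. Some value of it is not a unit. Hence some value of $f$ has a prime factor that does not divide $N$.

We may therefore successively choose $r_j\in O$ and primes $\pi_j$ such that $\pi_j$ divides $f(r_j)$ but not $Df(r_1)\cdots f(r_{j-1})$. Then $r_j$ is a simple root of $f$ modulo $\pi_j$. Replacing $r_j$ by $r_j+\pi_j$ if necessary, we also arrange at step $j$ that $\pi_j^2\nmid f(r_j)$. Put $\alpha_j=r_j-\theta$. Hensel's lemma embeds $L$ in the $\pi_j$-adic completion of $k$ with $\theta\equiv r_j \pmod{\pi_j}$. This gives an effective valuation $v_j:L^\times\to\mathbb Z$ with $v_j(\pi_j)=1$ and $v_j(\alpha_j)>0$. The elements $a\alpha_i$ are integral over $O$ and $\prod_{a\in A}a\alpha_i=f(r_i)$. Consequently $v_j(\alpha_j)=1$, and $v_j(a\alpha_i)=0$ whenever $i\le j$ and $(i,a)\ne(j,1)$.

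Given a nonempty set $I$ of pairs $(i,a)$, choose $(j,b)\in I$ with $j$ largest. The valuation $v_j\circ b^{-1}$ takes the value $1$ on $\prod_I a\alpha_i$ and the value $-1$ on $\sum_I(a\alpha_i)^{-1}$. So the product is not a square in $L$, and the sum is not of the form $y^2+y$ with $y\in L$.

Choose $\rho_{i,a}$ with $\rho_{i,a}^2=a\alpha_i$ or, in characteristic $2$, with $\rho_{i,a}^2+\rho_{i,a}=(a\alpha_i)^{-1}$. Let $M$ be generated over $L$ by all the $\rho_{i,a}$. It is Galois over $k$, and $[M:L]=2^{m|A|}$ by Kummer or Artin--Schreier theory. For $g\in\Gal(M/k)$ write $ga$ for $(g\res L)a$. Then $g\rho_{i,a}$ is either $\rho_{i,ga}$ or the other root of the same quadratic. Let $\varepsilon_i(g,a)\in\ff_2$ be $0$ in the first case and $1$ in the second. We have $\varepsilon_i(gh,a)=\varepsilon_i(g,ha)+\varepsilon_i(h,a)$, so
\[
\partial_i(g)=\sum_{a\in A}\varepsilon_i(g,a)\,ga
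\]
is a cocycle. The map in the statement is injective, and hence onto by counting. It remains onto if we enlarge $M$ and compose the cocycles with restriction.
\end{proof}

\section{Coding trees by automorphisms}\label{trees}

In \cite{dhs}, the bits of a separating set are read from the action of an automorphism on chosen algebraic numbers. The difficulty with a general tree is that a product of automorphisms coding paths must again code a path. We handle this by attaching to each automorphism a finitely additive measure on the tree, with values in group rings. Any nonzero measure can be followed to a path. The measures are modeled on the derivatives of Fox \cite{fox}.

\begin{thm}\label{code}
$(\rca)$ From any infinite tree $T\subseteq2^{<\nat}$ one can uniformly construct a $\Sigma^0_1$-subfield $F$ of $\clo k$, containing $k$ and not formally real, and a nonidentity $F$-automorphism $\varphi$ of a quadratic extension $F(\alpha)$, with the following properties.
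\begin{enumerate}
\item Each path $x$ through $T$ is Turing equivalent to an automorphism $\sigma_x$ of $\clo k$ extending $\varphi$. Distinct paths give distinct automorphisms.
\item Each nonidentity $F$-automorphism of $\clo k$ computes a path through $T$.
\end{enumerate}
The reductions are uniform and do not depend on $T$.
\end{thm}

\begin{proof}
We first build, independently of $T$, finite Galois extensions $L_0\subseteq L_1\subseteq\cdots$ of $k$ with groups $A_n$. For each binary string $s$ of length $n$ we also build an element $\sigma_s\in A_n$ and a cocycle $\partial_s:A_{n+1}\to\ff_2[A_n]$.

If $k=\rat$, let $L_0=\rat(\sqrt{-1},\sqrt2)$, and let $\sigma_\emptyset$ fix $\sqrt{-1}$ and move $\alpha=\sqrt2$. If $k=\ff_p(t)$, let $L_0=k(\alpha)=\ff_{p^2}(t)$, and let $\sigma_\emptyset$ be the nonidentity element of $A_0$. Given $L_n$, apply Lemma \ref{wreath} with $m=2^n$ to obtain $L_{n+1}$ and the cocycles $\partial_s$ for $|s|=n$. Include the $n$th element of $\clo k$ in $L_{n+1}$ if it is separable over $k$. By the lemma, for each $u$ of length $n+1$ we can choose $\sigma_u\in A_{n+1}$ extending $\sigma_{u\res n}$ so that, for all $s$ of length $n$,
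\begin{equation}\label{gen}
\partial_s(\sigma_u)=\begin{cases}\sigma_s+1&\text{if }s\subset u,\\0&\text{otherwise.}\end{cases}
\end{equation}
Each step is a terminating search for finite data, so the recursion can be carried out in $\rca$.

For $x\in2^\nat$, the union of the $\sigma_{x\res n}$ is an automorphism of the separable closure $\bigcup_nL_n$. Let $\sigma_x$ be its unique extension to $\clo k$, found in characteristic $p$ by extracting $p$th roots. It is computable from $x$. For a $k$-automorphism $g$ of $\clo k$, abbreviate $\partial_s(g\res L_{|s|+1})$ to $\partial_s(g)$. No $\sigma_s$ is the identity, so by \eqref{gen}, $x\res n$ is the only string $s$ of length $n$ with $\partial_s(\sigma_x)\ne0$. Thus $\sigma_x$ determines and computes $x$.

Now let $H_n\le A_n$ be generated by the $\sigma_s$ with $s\in T$ and $|s|=n$. Restriction maps $H_{n+1}$ into $H_n$, so the fixed fields $L_n^{H_n}$ form an increasing chain. Their union $F$ is a $\Sigma^0_1$-subfield of $\clo k$. By finite Galois theory, a $k$-automorphism $g$ fixes $F$ if and only if $g\res L_n\in H_n$ for all $n$. In particular, $\sigma_x$ fixes $F$ when $x$ is a path through $T$. Since $T$ is infinite, every $H_n$ has an element extending $\sigma_\emptyset$, so $F\cap L_0$ is the fixed field of $\sigma_\emptyset$. Hence $F$ is not formally real, $F(\alpha)$ is quadratic over $F$, and $\alpha\mapsto\sigma_\emptyset(\alpha)$ defines an $F$-automorphism $\varphi$ satisfying (1).

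To prove (2), let $g$ be an $F$-automorphism of $\clo k$. We claim that for all $n$ and all $s$ of length $n$:
\begin{itemize}
\item[(a)] if $s\notin T$, then $\partial_s(g)=0$;
\item[(b)] the natural map $\ff_2[A_{n+1}]\to\ff_2[A_n]$ sends $\partial_{s0}(g)+\partial_{s1}(g)$ to $\partial_s(g)$;
\item[(c)] $\sum_{|u|=n}\partial_u(g)=g\res L_n+1$.
\end{itemize}
Each assertion says that two cocycles $A_{n+2}\to\ff_2[A_n]$ agree at $g\res L_{n+2}$. By \eqref{gen} they agree on the generators of $H_{n+2}$, and the claim follows.

If $g$ is not the identity, then by (c) a search finds $s$ with $\partial_s(g)\ne0$. By (b), any string with this property has an immediate successor with the same property. Always taking the first such successor, we compute from $g$ a sequence $x\supset s$ with $\partial_{x\res n}(g)\ne0$ for all $n\ge|s|$. By (a), $x$ is a path through $T$.
\end{proof}

Part (2) alone yields the reversals in Theorems 9 and 10 of \cite{dhs}, in each characteristic separately. For the classification we also need a version in which each $\sigma_x$ has order $2$. It is in the spirit of the representation of $\Pi^0_1$ classes by spaces of orderings \cite{mn}, and of the free generation of the absolute Galois group of the totally real numbers by a Cantor set of involutions \cite{fhv}. The point here is to control the degrees of all the other automorphisms.

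\begin{thm}\label{real}
For every nonempty $\Pi^0_1$ class $P$ there are a c.e.\ subfield $F$ of $\clo\rat$ and a degree preserving injection $x\mapsto\sigma_x$ from $P$ into $\Aut(\clo\rat/F)$ such that:
\begin{enumerate}
\item each $\sigma_x$ is an involution and moves $\sqrt{-1}$;
\item every other nonidentity member of $\Aut(\clo\rat/F)$ computes two distinct members of $P$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c$ be a complex conjugation on $\clo\rat$. Repeat the preceding construction with $L_0=\rat(\sqrt{-1})$ and $\sigma_\emptyset=c\res L_0$. We show that each $\sigma_s$ can be chosen conjugate to $c\res L_{|s|}$. Since $c$ may be taken computable, the construction remains effective.

Suppose $|u|=n+1$ and $\sigma=\sigma_{u\res n}$ is conjugate to $c\res L_n$. Extend $\sigma$ to a conjugate $\gamma$ of $c\res L_{n+1}$. For $|s|=n$ we have $0=\partial_s(\gamma^2)=(1+\sigma)\partial_s(\gamma)$. Left multiplication by $\sigma$ permutes the basis $A_n$ of $\ff_2[A_n]$ in cycles of length $2$, so the kernel of left multiplication by $1+\sigma$ equals its image. Write $\partial_s(\gamma)=(1+\sigma)v_s$. Let $\delta_s$ be $1$ if $s\subset u$ and $0$ otherwise. By Lemma \ref{wreath}, there is $\eta\in A_{n+1}$, trivial on $L_n$, with $\partial_s(\eta)=v_s+\delta_s$ for all $s$ of length $n$. Then
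\[
\partial_s(\eta\gamma\eta^{-1})=\partial_s(\gamma)+(1+\sigma)\partial_s(\eta)=(1+\sigma)\delta_s,
\]
so $\sigma_u=\eta\gamma\eta^{-1}$ extends $\sigma$ and satisfies \eqref{gen}.

Define $F$ as before from a computable tree $T$ with $[T]=P$. Only (2) remains to be checked. Let $g\ne1$ fix $F$, and let $x\in P$ be the path computed from $g$ in the preceding proof. If $\partial_s(g)\ne0$ for some $s\not\subset x$, then starting from $s$ we compute a second path. Otherwise, (c) gives $g\res L_n+1=\partial_{x\res n}(g)$ for all $n$. By \eqref{gen}, $\partial_{x\res n}$ maps the generators of $H_{n+1}$, and hence all of $H_{n+1}$, into the left ideal $\ff_2[A_n](\sigma_{x\res n}+1)$. Right multiplication by the involution $\sigma_{x\res n}$ fixes every element of this ideal. For large $n$ it therefore preserves the two-element set $\{1,g\res L_n\}$, which forces $g\res L_n=\sigma_{x\res n}$. Thus $g=\sigma_x$.
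\end{proof}

\section{Automorphisms of algebraic closures}\label{degrees}

The restrictions on degrees come from the Artin--Schreier theorem: a nontrivial finite group of automorphisms of an algebraically closed field has order $2$, and its fixed field is real closed. It has two consequences for $\Aut(\clo F/F)$. If $g$ and $h$ are distinct involutions, then $(gh)^2\ne1$. If $F$ is not formally real, then the group is torsion free.

The next lemma uses the towers from the classical proof of that theorem to code sets into automorphisms. Note that all orbits of an $F$-automorphism of $\clo F$ are finite.

\begin{lemma}\label{up}
Let $F$ be a computable field and let $g,h\in\Aut(\clo F/F)$ with $h^2\ne1$. Every degree $\dd$ that computes $g$ and $h$ contains infinitely many automorphisms of $\clo F$ that agree with $g$ on the fixed field of $h$.
\end{lemma}

\begin{proof}
We may replace $h$ by a power, since this only enlarges the fixed field. Choose an orbit of $h^2$ of size $N>1$ and a prime $\ell$ dividing $N$, and replace $h$ by $h^{2(\ell-1)N/\ell}$. Now $h$ has an orbit of size $\ell$, and its fixed field $E$ contains $\sqrt{-1}$ and all $\ell$th roots of unity. The fixed field of $h^\ell$ is cyclic of degree $\ell$ over $E$. It has a generator $b_0$ with $b_0^\ell\in E$ or, in characteristic $\ell$, with $b_0^\ell-b_0\in E$. Put
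\[
q(Y,X)=\begin{cases}X^\ell-Y&\text{if the characteristic is not }\ell,\\
X^\ell-X-(Y^\ell-Y)Y^{\ell-1}&\text{if the characteristic is }\ell.\end{cases}
\]
Fix a computable sequence $b_0,b_1,\dots$ in $\clo F$ with $q(b_n,b_{n+1})=0$ for all $n$.

We claim that $E(b_0,\dots,b_n)$ has degree $\ell^{n+1}$ over $E$. In the first case $b_0^\ell$ is not an $\ell$th power in $E$, and $-4$ is a square in $E$. So $X^{\ell^{n+1}}-b_0^\ell$, which has $b_n$ as a root, is irreducible by the criterion for binomials \cite[Theorem VI.9.1]{lang}. In the second case, suppose $b$ has degree $\ell$ over a field $E'$ containing $e=b^\ell-b$. If $y=\sum_{j<\ell}y_jb^j$, with $y_j\in E'$, satisfied $y^\ell-y=eb^{\ell-1}$, then comparing coefficients of $b^{\ell-1}$ would give $y_{\ell-1}^\ell-y_{\ell-1}=e$. This would put $b$ in $E'$. So the Artin--Schreier polynomial $q(b,X)$ has no root in $E'(b)$ and is irreducible over it. The claim follows by induction.

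If the $h$-orbit of the tuple $(b_0,\dots,b_n)$ has size $m$, then the tuple lies in the fixed field of $h^m$, which has degree at most $m$ over $E$. Thus $m\ge\ell^{n+1}$. On the other hand, each tuple $(b'_0,\dots,b'_n)$ in the orbit begins with one of the $\ell$ conjugates of $b_0$ and satisfies $q(b'_i,b'_{i+1})=0$ for $i<n$. At most $\ell^{n+1}$ tuples have these properties. Hence the orbit consists of all of them and has size $\ell^{n+1}$, and each polynomial $q(b_i',X)$ that occurs has $\ell$ distinct roots.

Let $Z\in2^\nat$ have degree $\dd$. Put $c_0=g(b_0)$. Let $c_{n+1}$ be the root of $q(c_n,X)$ with the least code if $Z(n)=0$, and the root with the next code if $Z(n)=1$. Since $q$ has integer coefficients, the preceding paragraph, transported by $g$, shows that these roots exist. It also shows that there is an integer $j_n$, unique modulo $\ell^{n+1}$, with $gh^{j_n}(b_i)=c_i$ for all $i\le n$. By uniqueness, $j_{n+1}\equiv j_n\pmod{\ell^{n+1}}$.

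For $a\in\clo F$ whose $h$-orbit has size $\ell^nm$ with $\ell\nmid m$, define
\[
z(a)=gh^j(a),\quad\text{where }j\equiv j_n\ (\mathrm{mod}\ \ell^n)\text{ and }j\equiv0\ (\mathrm{mod}\ m).
\]
By the Chinese remainder theorem, on any finite set $z$ agrees with a single map $gh^j$. So $z$ is a field embedding that agrees with $g$ on $E$. It maps each $h$-orbit onto the image of that orbit under $g$, so it is onto. It is computable from $Z$, $g$, and $h$. Conversely, $z(b_n)=c_n$ for all $n$, so $z$ determines and computes $Z$. Thus distinct sets $Z$ of degree $\dd$ give distinct automorphisms of degree $\dd$.
\end{proof}

We can now answer Question 12 of \cite{dhs} for $K=\clo F$.

\begin{thm}\label{aut}
For a $\Pi^0_1$ class $P$, the following are equivalent:
\begin{enumerate}
\item $P$ has a computable member and is $3$-full.
\item $P\cong\Aut(\clo F/F)$ for some computable field $F$.
\item $P\cong\Aut(\clo\rat/F)$ for some c.e.\ subfield $F$ of $\clo\rat$.
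\end{enumerate}
Moreover, fix any characteristic. Then $P\cong\Aut(\clo F/F)$ for some computable field $F$ of that characteristic that is not formally real if and only if $P$ has a computable member and is $2$-full.
\end{thm}

\begin{proof}
Clearly (3) implies (2). To see that (2) implies (1), note first that the identity is computable. If $\dd$ computes three automorphisms, then it computes an $h$ with $h^2\ne1$: either one of the three will do, or two of them are involutions and their product will. Apply Lemma \ref{up} with $g=1$. If $F$ is not formally real, any $h\ne1$ will do, so the group is $2$-full.

To prove that (1) implies (3), let $e\in P$ be computable. If $P$ has at most two members, then all its members are computable, and we take $F$ to be $\clo\rat$ or the field of real algebraic numbers. Otherwise $P$ splits into three nonempty $\Pi^0_1$ classes. Every PA degree then computes three members of $P$, and so contains infinitely many.

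Consider the sequences $\langle n\rangle^\frown x$ such that $x\in P$ and $x$ first differs from $e$ at $n$. They are the paths through a computable subtree of $\nat^{<\nat}$. Lemma \ref{embed} therefore gives a $\Pi^0_1$ class $R\cong P\setminus\{e\}$. Apply Theorem \ref{real} to $R$. The set $\{1\}\cup\{\sigma_x\mid x\in R\}$ is degree isomorphic to $P$. Any other $F$-automorphism computes two members of $R$, and hence three members of $P$, counting $e$. Its degree thus contains infinitely many members of $P$. By $(*)$, $P\cong\Aut(\clo\rat/F)$.

Finally, suppose $P$ has a computable member $e$ and is $2$-full. Choose $k$ of the required characteristic. If $P=\{e\}$, take $F=\clo k$. Otherwise every PA degree computes two members of $P$, and we obtain $R\cong P\setminus\{e\}$ as before. Apply Theorem \ref{code} to a computable tree for $R$. Every nonidentity $F$-automorphism computes a member of $R$, and hence two members of $P$, so $(*)$ applies again.
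\end{proof}

Corollary 11 of \cite{dhs} provides fields whose nonidentity automorphisms compute separating sets. We can replace the separating class by any $\Pi^0_1$ class and determine the degrees exactly.

\begin{cor}\label{spectrum}
For every nonempty $\Pi^0_1$ class $P$ and every characteristic, there is a computable field $F$ of that characteristic such that the degrees of the nonidentity $F$-automorphisms of $\clo F$ are exactly the degrees that compute a member of $P$.
\end{cor}

\begin{proof}
Take $F$ from Theorem \ref{code}. Part (2) of that theorem gives one inclusion. A degree that computes $x\in P$ computes both $1$ and $\sigma_x$, so $2$-fullness of $\Aut(\clo F/F)$ gives the other.
\end{proof}

For example, let $P$ have positive measure and no computable member. Then no nonidentity automorphism is computable, yet by the zero-one law almost every oracle computes one. Coding separating sets cannot produce such a field, since the oracles that separate a computably inseparable pair form a null set \cite{js}.

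The extension problem of \cite[Theorem 9]{dhs} has a similar classification.

\begin{thm}\label{ext}
For a $\Pi^0_1$ class $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is nonempty and $2$-full.
\item $P\cong\Ext(\varphi)$, where $F$ is a computable field and $\varphi$ is a nonidentity $F$-automorphism of a field $K$ with $F\subseteq K\subseteq\clo F$.
\item $P\cong\Ext(\varphi)$, where $F$ is a c.e.\ subfield of $\clo\rat$ and $\varphi$ is a nonidentity $F$-automorphism of $F(\sqrt{-1})$.
\end{enumerate}
Moreover, fix any characteristic. Then (2) holds with $[K:F]$ finite, $F$ of that characteristic, and $F$ not formally real if and only if $P$ is nonempty and $1$-full.
\end{thm}

\begin{proof}
To see that (1) implies (3), apply Theorem \ref{real} to $P$, and let $\varphi$ negate $\sqrt{-1}$. Then $\Ext(\varphi)$ contains every $\sigma_x$ with $x\in P$, and each of its other members computes two members of $P$. By $(*)$, $P\cong\Ext(\varphi)$. Clearly (3) implies (2).

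Assume (2). The set $\Ext(\varphi)$ is nonempty. Suppose $\dd$ computes distinct members $g$ and $g'$. By Lemma \ref{up}, it suffices to find a $\dd$-computable $K$-automorphism of $\clo F$ whose square is not the identity. The automorphism $h=g^{-1}g'$ fixes $K$, so we are done unless $h$ is an involution. In that case its fixed field $E\supseteq K$ is real closed. If $g$ commuted with $h$, it would restrict to an automorphism of $E$. That restriction would preserve the order of $E$ and have finite orbits, so it would be the identity, contrary to $\varphi\ne1$. Hence $ghg^{-1}$ is an involution distinct from $h$. It fixes $K$ because $g(K)=K$. The product of these two involutions is as required, and (1) follows.

For the last assertion, suppose $[K:F]$ is finite and $F$ is not formally real. Then $\varphi$ has some finite order $m$, while each $g\in\Ext(\varphi)$ has infinite order. Lemma \ref{up} with $h=g^m$ shows that $\Ext(\varphi)$ is $1$-full. Conversely, if $P$ is nonempty and $1$-full, then Theorem \ref{code} and $(*)$ give $P\cong\Ext(\varphi)$.
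\end{proof}

\section{Other extensions and other structures}\label{other}

For a general algebraic extension, $\Aut(K/F)$ may have large finite subgroups, and the degrees can record how these overlap. We show that this rules out a counting criterion like the one in Theorem \ref{aut}. We need a variant of the Sacks splitting theorem.

\begin{lemma}\label{sacks}
For each $r\ge2$ there are c.e.\ degrees $\ww_1,\dots,\ww_r$ with join $\mathbf 0'$ such that each $\ww^i=\bigvee_{j\ne i}\ww_j$ is strictly below $\mathbf 0'$.
\end{lemma}

\begin{proof}
We follow Sacks's argument \cite[\S VII.3]{soare}, partitioning the halting set $C$ into c.e.\ sets $W_1,\dots,W_r$. Put $B_i=\bigcup_{j\ne i}W_j$. The requirement $(e,i)$ is $\Phi_e^{B_i}\ne C$. Its restraint protects the current computations $\Phi_e^{B_i}(n)$ up to and including the first point of disagreement with $C$. When a number enters $C$, find the strongest requirement $(e,i)$ whose restraint exceeds it, and put it into $W_i$. If there is none, put it into $W_1$.

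A requirement is then injured only by numbers below the restraints of stronger requirements. If those restraints are bounded, it is injured finitely often. In that case $\Phi_e^{B_i}=C$ would make $C$ computable, so the requirement is met and its own restraint is bounded. By induction all requirements are met. Let $\ww_i$ be the degree of $W_i$. Since the $W_j$ are disjoint c.e.\ sets, $\ww^i$ is the degree of $B_i$.
\end{proof}

Fix such degrees for each $r$. No degree below any $\ww^i$ is PA.

\begin{defn}
A {\sl pattern} is a sequence $\YY=\langle Y_1,\dots,Y_r\rangle$ of finite sets with $r\ge2$. It {\sl embeds} in a group $A$ if some injection of $Y=\bigcup_iY_i$ into $A$ maps each $Y_i$ onto a subgroup. For $y\in Y$ let $\ww(y)=\bigvee\{\ww_i\mid y\notin Y_i\}$. Let $P_\YY$ be a $\Pi^0_1$ class that has infinitely many members in each PA degree, and whose remaining members are distinct points $p_y$, for $y\in Y$, with $p_y$ of degree $\ww(y)$.
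\end{defn}

Note that $\ww(y)\le\ww^i$ if and only if $y\in Y_i$. In particular $\ww(y)$ is not PA. Every c.e.\ degree contains the unique path through some computable subtree of $\nat^{<\nat}$, namely the function recording whether and when each number enters a given c.e.\ set. So $P_\YY$ exists by Lemma \ref{embed}, and it is unique up to degree isomorphism.

\begin{thm}\label{patterns}
For a pattern $\YY$, the following are equivalent:
\begin{enumerate}
\item $\YY$ embeds in a finite group.
\item $P_\YY\cong\Aut(K/F)$ for a computable Galois extension $K$ of a computable field $F$.
\item $P_\YY\cong\Aut(K/F)$ for a computable algebraic extension $K$ of a computable field $F$.
\end{enumerate}
Furthermore, if $\YY$ embeds in a computable group, then $P_\YY\cong\Aut(\mathcal M)$ for a computable structure $\mathcal M$.
\end{thm}

\begin{proof}
Clearly (2) implies (3). Assume (3), and let $g_y$ be the automorphism matched with $p_y$. Then $\{g_y\mid y\in Y_i\}$ is the set of all $\ww^i$-computable $F$-automorphisms, so it is a subgroup. The orbits of $\Aut(K/F)$ are finite. Restricting to a finite union of orbits on which the $g_y$ are distinct, we obtain (1).

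Next we prove the final sentence. Suppose the $Y_i$ are subgroups of a computable group $A$. By Lemma \ref{embed}, choose computable binary trees $T_i$ with infinitely many paths in each PA degree and exactly one other path $x_i$, of degree $\ww_i$. Let $V_i$ be the $\ff_2$-vector space whose basis is the set of left cosets of $Y_i$, with the natural action of $A$. Let $e_i\in V_i$ be the coset $Y_i$ itself.

The structure $\mathcal M$ has a sort $A$ and, for each $i$ and each binary string $s$, a sort $V_{i,s}$ that is a copy of $V_i$. Its computable language names the sorts and the following items:
\begin{itemize}
\item for each $c\in A$, the map $b\mapsto bc$ on $A$;
\item for each $u\in V_i$, the map $A\times V_{i,s}\to V_{i,s}$ given by $(b,v)\mapsto v+bu$;
\item the map $A\to V_{i,\emptyset}$ given by $b\mapsto be_i+e_i$;
\item the addition map $V_{i,s0}\times V_{i,s1}\to V_{i,s}$;
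\item the zero of $V_{i,s}$, when $s\notin T_i$.
\end{itemize}
A permutation respects the sorts and the first two items exactly when it acts on $A$ by $b\mapsto ab$ and on $V_{i,s}$ by $v\mapsto av+\nu_i(s)$, for some $a\in A$ and some functions $\nu_i:2^{<\nat}\to V_i$. It respects the other items exactly when
\[
\nu_i(\emptyset)=ae_i+e_i,\qquad \nu_i(s)=\nu_i(s0)+\nu_i(s1),\qquad \nu_i(s)=0\ \text{ for }s\notin T_i.
\]
So we may identify the automorphisms of $\mathcal M$ with these tuples $(a,\nu_1,\dots,\nu_r)$, preserving degrees. For $x\in2^\nat$, let $\delta_x(s)$ be $1$ if $s\subset x$ and $0$ otherwise.

If $\nu_i(s)\ne0$ for some $s\not\subset x_i$, then following nonzero values computes a path through $T_i$ other than $x_i$, and the automorphism has PA degree. The remaining automorphisms are those with $\nu_i=\delta_{x_i}\cdot(ae_i+e_i)$ for all $i$. There is one for each $a\in A$, and its degree is $\bigvee\{\ww_i\mid a\notin Y_i\}$. This is $\ww(a)$ if $a\in Y$ and the PA degree $\mathbf 0'$ if not. Finally, if $x$ and $x'$ are distinct paths through $T_1$ of the same PA degree, then $(1,(\delta_x+\delta_{x'})e_1,0,\dots,0)$ is an automorphism of that degree. So each PA degree contains infinitely many automorphisms, and $P_\YY\cong\Aut(\mathcal M)$.

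To prove that (1) implies (2), take $A$ finite. All sorts are then finite, so $G=\Aut(\mathcal M)$ is profinite. Let $K$ be the field of rational functions over $\rat$ whose indeterminates are the elements of $\mathcal M$, and let $F$ be the fixed field of $G$. A profinite group acting faithfully on a field with open stabilizers is the Galois group of that field over the fixed field \cite[Lemma 1.3.2]{fj}. Thus $K$ is Galois over $F$ with group $G$, and this identification preserves degrees. The members of $G$ that move a given element of $K$ form, uniformly, an effectively closed subset of a computable product of finite sets. By compactness, emptiness of this set is a c.e.\ condition. Hence $F$ is c.e.
\end{proof}

It remains to see that condition (1) is undecidable. We encode group presentations by monomial matrices, as in Dowling geometries \cite{dowling}. K\"uhne and Yashfe \cite{ky} used those geometries to prove undecidability results for matroids.

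\begin{lemma}\label{encode}
From a finite presentation of a group $\Gamma$ and a word $w$, one can compute a finite list of patterns with the following properties.
\begin{enumerate}
\item Some listed pattern embeds in a finite group if and only if $w\ne1$ in some finite quotient of $\Gamma$.
\item If $w\ne1$ in $\Gamma$, then some listed pattern embeds in $\Gamma^4\rtimes\Sym(4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\ge3$ exceed the lengths of $w$ and of the relators. Let $u$ and $v$ range over elements of length at most $N$ in the free group on the generators, and let $i,j,l,m$ denote distinct members of $\{1,2,3,4\}$. A {\sl solution} in a group $A$ is a family of involutions $t_{ij}(u)\in A$ such that:
\begin{itemize}
\item[(i)] $t_{ij}(u)=t_{ji}(u^{-1})$, and $t_{ij}(\rho v)=t_{ij}(v)$ whenever $\rho$ is a relator and $|v|\le1$;
\item[(ii)] $t_{ij}(u)$ and $t_{lm}(v)$ are distinct members of a subgroup of order $4$;
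\item[(iii)] if $|uv|\le N$, then $t_{ij}(u)$, $t_{jl}(v)$, and $t_{il}(uv)$ are distinct members of a subgroup of order $6$;
\item[(iv)] $t_{12}(w)\ne t_{12}(1)$.
\end{itemize}
Introduce variables for the identity, for the $t_{ij}(u)$, and for the remaining members of these subgroups. The identity is the member of a one-element subgroup, and an involution is the other member of a two-element subgroup. So the conditions amount to finitely many equalities and inequalities between variables, together with assertions that the values of certain sets of variables form subgroups. Each equivalence relation on the variables that respects the equalities and inequalities turns these sets into a pattern. List all such patterns. A group has a solution if and only if some listed pattern embeds in it.

Suppose $w\ne1$ in a quotient $\Delta$ of $\Gamma$. View $\Delta^4\rtimes\Sym(4)$ as the group of $4\times4$ monomial matrices over $\Delta$. Let $t_{ij}(u)$ have entry $u$ in position $(i,j)$, entry $u^{-1}$ in position $(j,i)$, and $1$ in the other two diagonal positions. Each pair in (ii) and each triple in (iii) is simultaneously conjugate, by a diagonal matrix, to the corresponding transpositions. So this is a solution. This proves (2) and one direction of (1).

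Conversely, suppose a finite group has a solution. The involutions in (ii) commute. The subgroup in (iii) has three involutions, so it is isomorphic to $\Sym(3)$ and
\begin{equation}\label{conj}
t_{ij}(u)\,t_{jl}(v)\,t_{ij}(u)=t_{il}(uv).
\end{equation}
Let $B$ be generated by the $t_{ij}(v)$ with $i,j\le3$ and $|v|\le1$. By \eqref{conj} and induction on length, $B$ contains every $t_{ij}(v)$ with $i,j\le3$.

Let $s$ be a generator of $\Gamma$ or the inverse of one. Conjugation by $t_{14}(s)t_{41}(1)$ fixes each $t_{23}(v)$. By two applications of \eqref{conj}, it sends $t_{1j}(v)$ to $t_{1j}(sv)$ for $j\in\{2,3\}$ and $|v|<N$. It therefore induces an automorphism $\beta_s$ of the finite group $B$. Evaluating on the generators of $B$, we see that $\beta_{s^{-1}}=\beta_s^{-1}$ and, by (i), that every relator acts trivially. Hence $s\mapsto\beta_s$ defines a homomorphism from $\Gamma$ to the finite group $\Aut(B)$. The image of $w$ sends $t_{12}(1)$ to $t_{12}(w)$, so it is nontrivial by (iv).
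\end{proof}

Every group $\Aut(K/F)$ of a computable extension is the automorphism group of a computable structure, obtained by naming the elements of $F$. The second part of Question 12 of \cite{dhs} asks how such families of groups compare. It is observed there that algebraic extensions cannot represent countably infinite classes. Parts (2) and (3) below give separations that are not due to cardinality.

\begin{cor}\label{undec}
\leavevmode
\begin{enumerate}
\item No algorithm decides, given a pattern $\YY$, whether $P_\YY$ is degree isomorphic to the automorphism group of a computable algebraic extension.
\item Some uncountable $\Pi^0_1$ class is degree isomorphic to the group of a computable Galois extension, but to no $\Aut(\clo F/F)$ with $F$ computable.
\item Some uncountable $\Pi^0_1$ class is degree isomorphic to the automorphism group of a computable structure, but not to that of any computable algebraic extension.
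\end{enumerate}
\end{cor}

\begin{proof}
Slobodskoi \cite{slob} proved that no algorithm decides, given a finite presentation and a word, whether the word is nontrivial in some finite quotient. So (1) follows from Theorem \ref{patterns} and Lemma \ref{encode}.

For (2), let $Y_1$ be a group of order $3$ and $Y_2$ its trivial subgroup. The degree $\ww^1$ computes exactly three members of $P_\YY$, so $P_\YY$ is not $3$-full. Apply Theorems \ref{aut} and \ref{patterns}.

For (3), let $\Gamma=\langle a,b\mid a^{-1}b^2a=b^3\rangle$. This one-relator group has solvable word problem. It is not Hopfian \cite{bs}, and hence not residually finite. Choose $w\ne1$ that is trivial in every finite quotient. Lemma \ref{encode} gives a pattern that embeds in the computable group $\Gamma^4\rtimes\Sym(4)$ but in no finite group. Apply Theorem \ref{patterns}.
\end{proof}

\begin{thebibliography}{99}\small

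\bibitem{bs} G. Baumslag and D. Solitar, \emph{Some two-generator one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. \textbf{68} (1962), 199--201.

\bibitem{dhs} F. G. Dorais, J. Hirst, and P. Shafer, \emph{Reverse mathematics and algebraic field extensions}, Computability \textbf{2} (2013), 75--92. arXiv:1209.4944.

\bibitem{dowling} T. A. Dowling, \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

\bibitem{fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. \textbf{57} (1953), 547--560.

\bibitem{fhv} M. D. Fried, D. Haran, and H. V\"olklein, \emph{Absolute Galois group of the totally real numbers}, C. R. Acad. Sci. Paris S\'er. I \textbf{317} (1993), 995--999.

\bibitem{fj} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{fss} H. M. Friedman, S. G. Simpson, and R. L. Smith, \emph{Countable algebra and set existence axioms}, Ann. Pure Appl. Logic \textbf{25} (1983), 141--181.

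\bibitem{gmnt} N. Greenberg, A. Melnikov, A. Nies, and D. Turetsky, \emph{Effectively closed subgroups of the infinite symmetric group}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5421--5435.

\bibitem{hamimo} V. Harizanov, R. Miller, and A. Morozov, \emph{Simple structures with complex symmetry}, Algebra and Logic \textbf{49} (2010).

\bibitem{hmm} M. Harrison-Trainor, A. Melnikov, and R. Miller, \emph{On computable field embeddings and difference closed fields}, Canad. J. Math. \textbf{69} (2017). arXiv:1506.02791.

\bibitem{js} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{js2} C. G. Jockusch, Jr. and R. I. Soare, \emph{Degrees of members of $\Pi^0_1$ classes}, Pacific J. Math. \textbf{40} (1972), 605--616.

\bibitem{ky} L. K\"uhne and G. Yashfe, \emph{Representability of matroids by $c$-arrangements is undecidable}, Israel J. Math. \textbf{252} (2022), 95--147.

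\bibitem{lang} S. Lang, \emph{Algebra}, 3rd ed., Springer, 2002.

\bibitem{laroche} P. La Roche, \emph{Effective Galois theory}, J. Symbolic Logic \textbf{46} (1981), 385--392.

\bibitem{mn} G. Metakides and A. Nerode, \emph{Effective content of field theory}, Ann. Math. Logic \textbf{17} (1979), 289--320.

\bibitem{remmel} J. B. Remmel, \emph{Graph colorings and recursively bounded $\Pi^0_1$-classes}, Ann. Pure Appl. Logic \textbf{32} (1986), 185--194.

\bibitem{simpsonext} S. G. Simpson, \emph{An extension of the recursively enumerable Turing degrees}, J. London Math. Soc. \textbf{75} (2007), 287--297.

\bibitem{simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{slob} A. M. Slobodskoi, \emph{Unsolvability of the universal theory of finite groups}, Algebra and Logic \textbf{20} (1981), 139--156.

\bibitem{soare} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

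\end{thebibliography}
\end{document}
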